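\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\bR}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\bH}{\mathbb H}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\mfg}{\mathfrak g}
\newcommand{\mfk}{\mathfrak k}
\newcommand{\mfa}{\mathfrak a}
\newcommand{\mfs}{\mathfrak s}
\newcommand{\mfr}{\mathfrak r}
\newcommand{\mfu}{\mathfrak u}
\newcommand{\G}{\mathrm G}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\Hol}{\mathrm{Hol}}
\newcommand{\hook}{\lrcorner\,}
\newcommand{\re}{\operatorname{Re}}
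\newcommand{\im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\spa}[1]{\mathrm{span}(#1)}
\numberwithin{equation}{section}

\begin{document}

\title{The holonomy of the left-invariant Hitchin flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Under the Hitchin flow, a cocalibrated $\G_2$-structure on a seven-dimensional Lie algebra evolves to an eight-dimensional Riemannian metric with holonomy in $\Spin(7)$.

We determine this holonomy group for every Lie algebra and every initial value, by linear algebra on the initial value alone. The main step is to prove that $\Sp(2)$ never occurs. This was known for almost Abelian Lie algebras, for Lie algebras with one-dimensional commutator and for two classes of hypo $\SU(3)$-structures. On almost Abelian Lie algebras, we also solve the flow in closed form for all initial values and express the holonomy by a rank condition.
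\end{abstract}

\maketitle

\section{Introduction}
Three groups on Berger's list force an irreducible eight-dimensional Riemannian manifold to be Ricci-flat, and they form a chain $\Sp(2)\subseteq\SU(4)\subseteq\Spin(7)$. A construction of parallel $\Spin(7)$-structures may therefore produce any of the three, or a reducible holonomy group. Deciding which one it produces is a separate problem.

One such construction is the \emph{Hitchin flow} \cite{Hi}, \cite{CLSS}, which evolves a cocalibrated $\G_2$-structure on a seven-manifold. Its counterpart for $\SU(4)$ is the \emph{hypo flow} \cite{CF}. For a left-invariant initial value on a Lie group $G$, both flows are ordinary differential equations and yield a cohomogeneity one metric $g=g_t+dt^2$ on $G\times I$. Explicit examples are given in \cite{GLPS} and \cite{DFISUV}, and the behaviour at the ends of $I$ is studied in \cite{BCFG}. The analogous flow on five-dimensional nilpotent groups is analysed in \cite{C}.

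The closest earlier work, and our starting point, is Freibert's paper \cite{F2}. By \cite[Theorem 5.2]{F2}, one has $\Hol(g)\subseteq\SU(4)$ and $\Hol(g)\neq\Sp(2)$ if the Lie algebra $\mfg$ of $G$ is almost Abelian or has one-dimensional commutator. The group $\Sp(2)$ is also excluded there for hypo structures in two intrinsic torsion classes. On almost Abelian Lie algebras, the solutions with $\Hol(g)=\SU(4)$ are identified among those for which an adapted basis stays orthogonal.

In this paper, we remove all assumptions on the Lie algebra and on the initial value. We prove that \emph{no left-invariant Hitchin flow has holonomy $\Sp(2)$}. Our main result, Theorem \ref{th:main}, then gives the holonomy in all cases. It is one of
\begin{equation*}
\{1\},\quad \SU(2),\quad \SU(3),\quad \G_2,\quad \SU(4),\quad \Spin(7).
\end{equation*}
Flatness is detected by the Gauss and Codazzi equations at time zero. The other five cases are distinguished by the dimensions of two subspaces of $\mfg$, which are defined by linear equations depending only on the initial value. It matters that $G$ acts freely, since Calabi's metric on $T^*\bC P^2$ \cite{Ca} has cohomogeneity one and holonomy $\Sp(2)$. HyperK\"ahler metrics of cohomogeneity one under a compact simple group were classified by Dancer and Swann \cite{DS}, but no seven-dimensional group is simple.

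In Section \ref{sec:flow}, we recall the two flows and compute the flat de Rham factor of $g$. Section \ref{sec:hk} provides the tools for excluding $\Sp(2)$. Our approach differs from that of \cite{F2}, which uses hypo $\Sp(1)$-structures, and it allows $G$ to rotate two of the three K\"ahler forms. We show that holonomy $\Sp(2)$ would force the quaternionic Levi form of the orbits to be non-zero. It follows that each character of $\mfg$ is the weight of at most one quaternionic pluriharmonic function, up to scale. Moment maps and the description of toric hyperK\"ahler metrics in \cite{HKLR}, \cite{PP} supply many such functions. In Section \ref{sec:noSp2}, we apply this to a minimal ideal of a solvable $\mfg$, and treat the other Lie algebras by their Levi decomposition.

Section \ref{sec:hol} contains the main theorem and its applications. The alternative ``$\Sp(2)$ or $\SU(4)$'' left open in \cite[Theorem 4.6]{F2} is settled in Corollary \ref{co:hypo}. Theorem \ref{th:aa} gives the metric and its holonomy for every cocalibrated $\G_2$-structure on an almost Abelian Lie algebra.

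\section{The Hitchin flow and its flat factor}\label{sec:flow}
We use the conventions of \cite{F2} for $\G_2$- and $\SU(3)$-structures, and refer to \cite[Chapter 10]{B} for standard facts on holonomy. Throughout, $G$ is a simply-connected seven-dimensional Lie group with Lie algebra $\mfg$, $I$ is an open interval around $0$, $M:=G\times I$ and $N:=\partial_t$. For a metric $g=g_t+dt^2$ on $M$ with Levi-Civita connection $\nabla$, we set $A:=\nabla N$. This is the shape operator of the orbits. It is symmetric and $AN=0$.

A $\G_2$-structure $\varphi\in\Lambda^3\mfg^*$ is \emph{cocalibrated} if $d\star\varphi=0$. The Hitchin flow is
\begin{equation*}
\tfrac{d}{dt}\star_{\varphi(t)}\varphi(t)=-d\varphi(t),\qquad \varphi(0)=\varphi.
\end{equation*}
Its solution defines a parallel $\Spin(7)$-structure $\Phi=\varphi(t)\wedge dt+\star_{\varphi(t)}\varphi(t)$ on $M$. The induced metric $g=g_t+dt^2$ is Ricci-flat and real-analytic.

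An $\SU(3)$-structure $(\alpha,\omega,\psi)$ on $\mfg$ is \emph{hypo} if $d\omega=0$ and $d(\alpha\wedge\psi)=0$. A solution of the hypo flow
\begin{equation}\label{eq:hypoflow}
\omega'=-d\alpha,\qquad (\alpha\wedge\psi)'=-i\,d\psi
\end{equation}
defines the parallel $\SU(4)$-structure $(\omega+\alpha\wedge dt,\ \psi\wedge(\alpha-i\,dt))$ on $M$. Conversely, every $G$-invariant parallel $\SU(4)$-structure with metric $g_t+dt^2$ has this form \cite[Proposition 2.8]{F2}.

Let $\nabla^0$ and $R^0$ be the Levi-Civita connection and the curvature of $g_0$. Differentiating $\varphi=-N\hook\Phi$ along $G\times\{0\}$ gives $\nabla^0_X\varphi=-(AX)\hook\star\varphi$. So at $t=0$ the operator $A$ is the full torsion tensor of $\varphi$, up to sign, and the following notions involve only the initial value.

\begin{definition}\label{def:pq}
Let $\varphi$ be a cocalibrated $\G_2$-structure on $\mfg$. We denote by $\mf p$ the largest subspace of $\ker(A)\subseteq\mfg$ which is invariant under $\nabla^0_X$ for all $X\in\mfg$. Thus $\mf p$ is the common kernel of the maps $A\nabla^0_{X_1}\cdots\nabla^0_{X_j}$, $j\geq0$. We set
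\begin{equation*}
\mf q:=\{X\in\mfg\mid d(X\hook\varphi)=0,\ d(X^\flat\wedge\varphi)=0\}.
\end{equation*}
We call $\varphi$ \emph{Euclidean} if, for all $X,Y,Z\in\mfg$,
\begin{equation*}
R^0(X,Y)Z=g_0(AY,Z)AX-g_0(AX,Z)AY,\qquad (\nabla^0_XA)Y=(\nabla^0_YA)X.
\end{equation*}
\end{definition}

The meaning of $\mf q$ is known from \cite[Lemmas 2.10 and 5.1]{F2}.

\begin{proposition}[Freibert]\label{pro:induced}
A hypo structure $(\alpha,\omega,\psi)$ on $\mfg$ induces the cocalibrated $\G_2$-structure $\varphi=\omega\wedge\alpha-\im\psi$, and the two flows yield the same metric, which has holonomy in $\SU(4)$. A cocalibrated $\G_2$-structure on $\mfg$ arises in this way if and only if $\mf q\neq0$.
\end{proposition}

The other two notions describe the flat factor.

\begin{proposition}\label{pro:flat}
The metric $g$ obtained by the Hitchin flow is flat if and only if $\varphi$ is Euclidean. If $g$ is not flat, then $\Hol(g)$ acts trivially on $\mf p\subseteq T_{(e,0)}M$ and irreducibly on its orthogonal complement.
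\end{proposition}
\begin{proof}
Choose a $G$-invariant orthonormal frame of $TM$ which is parallel along $N$. In this frame, $\nabla$ is given by linear maps $\Lambda_t:\mfg\to\mf{so}(8)$, and
\begin{equation*}
R(X,Y)=[\Lambda_tX,\Lambda_tY]-\Lambda_t[X,Y],\qquad R(N,X)=\Lambda_t'X
\end{equation*}
for left-invariant $X,Y$. The curvature two-forms lie in $\mf{spin}(7)\subseteq\Lambda^2T^*M$, which contains no non-zero decomposable form. So they are determined by their restrictions to the orbits. For a basis $(e_i)$ of $\mfg$, there are therefore smooth real functions $c_{ijk}(t)$ with
\begin{equation}\label{eq:ode}
\Lambda_t'e_i=\sum_{j,k}c_{ijk}(t)\bigl([\Lambda_te_j,\Lambda_te_k]-\Lambda_t[e_j,e_k]\bigr).
\end{equation}
By the Gauss and Codazzi equations, $\varphi$ is Euclidean if and only if $R(X,Y)=0$ at $t=0$ for all $X,Y\in\mfg$. In that case $\Lambda_0$ is a stationary point of \eqref{eq:ode}, and so $R=0$. This proves the first assertion.

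Let $\mathcal D$ be a non-flat irreducible factor of the local de Rham decomposition. The connected group $G$ preserves $\mathcal D$ and $\mathcal D^\perp$, so its Killing fields project to Killing fields on the local factor tangent to $\mathcal D$. If $N_p\notin\mathcal D_p$, these projections span $\mathcal D_p$, and the factor is locally homogeneous near $p$. But a locally homogeneous Ricci-flat Riemannian manifold is flat \cite{S}, which is impossible by analyticity. Hence $N$ is tangent to $\mathcal D$. So there is only one such factor, and $\mathcal F:=\mathcal D^\perp$ is spanned by the parallel vector fields. These are orthogonal to $N$, hence lie in $\ker(A)$ and are $\nabla^0$-parallel. As $\mathcal F$ is $G$-invariant, we get $\mathcal F_{(e,0)}\subseteq\mf p$.

Conversely, by the Gauss formula, $\Lambda_0$ takes values in the subalgebra of $\mf{so}(8)$ preserving $\mf p$. By \eqref{eq:ode}, so does every $\Lambda_t$. Thus $\mf p$ is invariant under $\Hol(g)$. It does not contain $N$, so it lies in $\mathcal F_{(e,0)}$.
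\end{proof}

\section{HyperK\"ahler metrics of cohomogeneity one}\label{sec:hk}
In this section and the next, we work towards a contradiction under the following assumption:
\begin{quote}
\emph{The metric $g=g_t+dt^2$ on $M$ is $G$-invariant, $\Hol(g)=\Sp(2)$, and $G$ preserves a parallel orthogonal complex structure $J_1$.}
\end{quote}
Ricci-flatness is an analytic ordinary differential equation for $g_t$, so $g$ is real-analytic. In particular, no open subset of $M$ has a non-trivial parallel distribution. Our arguments are local, and we pass to smaller connected open sets without comment.

Complete $J_1$ to a parallel quaternionic triple $J_1,J_2,J_3=J_1J_2$. Set $J_0:=\mathrm{id}$, $\bH v:=\spa{J_0v,\dots,J_3v}$, $\Omega_i:=g(J_i\cdot,\cdot)$ and $\Omega:=(\Omega_1,\Omega_2,\Omega_3)$. A \emph{complex structure} always means a unit combination of $J_1,J_2,J_3$.

In these two sections, $\mfg$ denotes the Lie algebra of Killing fields generated by $G$, with the bracket of vector fields. Evaluation at $p$ is an isomorphism $\mfg\to N_p^\perp$, and $\mfa_p$ denotes the image of a subspace $\mfa$. There is a character $\theta:\mfg\to\bR$ with
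\begin{equation*}
\mathcal L_W\Omega=\theta(W)\,\Theta\Omega,\qquad \Theta(a_1,a_2,a_3):=(0,-a_3,a_2).
\end{equation*}
If $\theta=0$, we are free to rotate the triple. The ideal $\mfk:=\ker(\theta)$ consists of the triholomorphic elements of $\mfg$.

\subsection{Triholomorphic Killing fields}
For $X\in\mfk$, the endomorphism $B_X:=\nabla X$ is skew-symmetric and commutes with all $J_i$. For $X,Y\in\mfk$ and $W\in\mfg$, we have
\begin{equation}\label{eq:Omega}
\begin{split}
d\bigl(\Omega(X,Y)\bigr)&=-[X,Y]\hook\Omega,\\
W\bigl(\Omega(X,Y)\bigr)&=\theta(W)\Theta\,\Omega(X,Y)+\Omega([W,X],Y)+\Omega(X,[W,Y]).
\end{split}
\end{equation}
So at each point, $\Omega$ is a cocycle on $\mfk$. Moreover, $\Omega(X,Y)$ is constant if $[X,Y]=0$, and
\begin{equation}\label{eq:orth}
\Omega(X,[Y,Y'])=0\quad\text{if $X\in\mfk$ commutes with $Y,Y'\in\mfk$.}
\end{equation}
We choose moment maps $\mu^X:M\to\bR^3$, linear in $X\in\mfk$, with $d\mu^X=X\hook\Omega$. They satisfy
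\begin{equation}\label{eq:moment}
W\mu^X=\mu^{[W,X]}+\theta(W)\Theta\mu^X+\mathrm{const}.
\end{equation}

\begin{lemma}\label{le:indep}
\begin{itemize}
\item[(a)] Two linearly independent elements of $\mfk$ are $\bH$-linearly independent on a dense open set.
\item[(b)] No non-zero element of $\mfk\otimes\bC$ is of type $(0,1)$ on an open set, for any complex structure.
\item[(c)] Let $\mfa,\mf b\subseteq\mfk$ be subspaces with $\Omega(\mfa,\mf b)=0$. If $\dim\mfa\geq1$, then $\dim\mf b\leq5$. If $\dim\mfa\geq2$, then $\dim\mf b\leq2$.
\end{itemize}
\end{lemma}
\begin{proof}
Suppose that $Y=qX$ on an open set, where $q=\sum_{j=0}^3q_jJ_j$. As $X$ and $Y$ are pointwise independent over $\bR$, the quaternion $q$ is nowhere real. Let $\pi$ be the projection onto $(\bH X)^\perp$. Differentiation gives $\pi B_Y=q\pi B_X$, and so $[q,J_i]\pi B_X=0$ for all $i$. One of the $[q,J_i]$ is invertible. Hence $\pi B_X=0$ and $\bH X$ is parallel, a contradiction. This proves (a).

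If $X+iY$ is of type $(0,1)$ for $J$, then $Y=JX$, so (b) follows. In (c), $\mf b_p$ is orthogonal to $J_1\mfa_p+J_2\mfa_p+J_3\mfa_p$. At a generic point, this space has dimension at least three or six, respectively.
\end{proof}

\begin{lemma}\label{le:abelian}
Abelian subalgebras of $\mfk$ have dimension at most four.
\end{lemma}
\begin{proof}
Let $\mf c\subseteq\mfk$ be Abelian of dimension five. Suppose that $\mf c_p+J\mf c_p=T_pM$ for some $p$ and $J$. Near $p$, the map $\mf c\otimes\bC\to T^{1,0}M$ is then onto. Its one-dimensional kernel is thus the kernel of the restriction of the holomorphic symplectic form of $J$ to $\mf c\otimes\bC$. This restriction is constant, contradicting Lemma \ref{le:indep} (b).

So the three-dimensional space $\mf c_p^\perp$ contains a $J_1$-invariant and a $J_2$-invariant plane, for every $p$. They share a vector $v\neq0$, whence $\mf c_p=\bR J_3v\oplus(\bH v)^\perp$. The common kernel of the constant forms $\Omega_i|_{\mf c}$ is therefore spanned by one $X\in\mf c$, and $\mf c_p=\bR X_p\oplus(\bH X_p)^\perp$ for all $p$.

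On $\mf c$, the expression $g(\nabla_YY',Y'')$ is symmetric in $Y,Y'$ and skew in $Y,Y''$, so it vanishes. Thus $B_X$ maps $(\bH X_p)^\perp$ onto a quaternionic subspace of $\mf c_p^\perp$, which must be zero. So $B_X$ takes values in $\bH X$, and $\bH X$ is parallel, a contradiction.
\end{proof}

\subsection{Quaternionic pluriharmonic functions}
The quaternionic Hessian of a complex-valued function $f$, cf.\ \cite{AV}, is the quadratic form
\begin{equation*}
\Hess_{\bH}f(v):=\tfrac14\sum_{j=0}^3\nabla df(J_jv,J_jv).
\end{equation*}
For a unit vector $v$, this is a quarter of the trace of $\nabla df$ on $\bH v$. We call $f$ \emph{$\bH$-pluriharmonic} if $\Hess_{\bH}f=0$. Such functions are harmonic. Examples are the functions which are holomorphic for some complex structure, and their real and imaginary parts. These include the components of the moment maps, since $\mu_2^X+i\mu_3^X$ is $J_1$-holomorphic and the indices may be permuted cyclically.

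The Bianchi identity gives $g(R(v,w)w,v)+g(R(J_1v,w)w,J_1v)=g(R(v,J_1v)J_1w,w)$. The right-hand side changes sign if $v$ is replaced by $J_2v$. Hence
\begin{equation}\label{eq:curv}
\sum_{j=0}^3g(R(J_jv,w)w,J_jv)=0.
\end{equation}
Together with the identity $\nabla^2_{v,v}X=R(v,X)v$ for Killing fields, this yields
\begin{equation}\label{eq:bochner}
\Hess_{\bH}\bigl(g(X,Y)\bigr)(v)=2g(B_Xv,B_Yv)\qquad\text{for }X,Y\in\mfk.
\end{equation}
In particular, no non-zero element of $\mfk$ has constant length.

We say that $f$ has \emph{weight} $\chi\in\mfg^*\otimes\bC$ if $Wf=\chi(W)f$ for all $W\in\mfg$, and that $f$ is \emph{invariant} if it has weight zero. Functions with a weight are annihilated by $[\mfg,\mfg]$. The next proposition is our main tool.

\begin{proposition}\label{pro:weight}
Let $\mathcal H:=(\bH N)^\perp$ and let $h(t)$ be the trace of $g(A\cdot,\cdot)$ on $\mathcal H$.
\begin{itemize}
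\item[(a)] The function $h$ has at most one zero.
\item[(b)] Two $\bH$-pluriharmonic functions of the same weight on a connected open set are linearly dependent. In particular, invariant $\bH$-pluriharmonic functions are constant, and so are holomorphic functions with invariant modulus.
\item[(c)] If $0\neq X\in\mfk$, then $d\mu^X(\mfg_p)=\bR^3$ for all $p$ in a dense open set.
\end{itemize}
\end{proposition}
\begin{proof}
(a) The distribution $\mathcal H$ is parallel along the integral curves of $N$, which are geodesics. The Riccati equation $\nabla_NA+A^2+R(\cdot,N)N=0$ and \eqref{eq:curv} give $h'=-\|A|_{\mathcal H}\|^2$. Between two zeros of $h$, we would have $A|_{\mathcal H}=0$. By symmetry, $A=\nabla N$ would take values in $\bH N$ there, and $\bH N$ would be parallel.

(b) Take a point $p$ at which $h\neq0$, and a non-trivial linear combination $f$ of the two functions with $f(p)=0$. As $f$ has a weight, it vanishes near $p$ on the orbit $\Sigma$ through $p$. So $\nabla df(v,v)=(Nf)\,g(Av,v)$ for $v$ tangent to $\Sigma$. Taking the trace on the quaternionic line $\mathcal H$ gives $Nf=0$ on $\Sigma$. Thus $f$ is harmonic, hence analytic, and has vanishing Cauchy data. It follows that $f=0$. For the remaining claims, compare with the function $1$, and apply the result to the logarithm of the modulus.

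(c) Otherwise, $dt=\sum_ia_i\,d\mu_i^X$ on an open set for certain functions $a_i$. There $\mathcal H=(\bH X)^\perp$. Hence $\nabla dt=\sum_i(da_i\otimes d\mu_i^X+a_i\nabla d\mu_i^X)$ has trace zero on $\mathcal H$, contrary to (a).
\end{proof}

\subsection{Toric pairs}
We call linearly independent $X,Y\in\mfk$ a \emph{toric pair} if $[X,Y]=0$ and $\Omega(X,Y)=0$. The four planes $J_j\spa{X,Y}$ are then mutually orthogonal. The maps $x:=\mu^X$ and $y:=\mu^Y$ are coordinates on the local quotient of $M$ by $X$ and $Y$. The quotient metric is
\begin{equation}\label{eq:quotient}
u_2\,dx\cdot dx+2u_1\,dx\cdot dy+u_0\,dy\cdot dy,
\end{equation}
where $U:=\left(\begin{smallmatrix}u_2&u_1\\u_1&u_0\end{smallmatrix}\right)$ is the inverse of the Gram matrix $\Gamma$ of $(X,Y)$. We write $\nabla_x,\nabla_y$ for the Euclidean gradients in $x$ and $y$. The following lemma is essentially the description of toric hyperK\"ahler metrics in \cite{HKLR}, \cite{PP}. We include a proof in our notation.

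\begin{lemma}\label{le:toric}
\begin{itemize}
\item[(a)] A function $f(x,y)$ is $\bH$-pluriharmonic if and only if the $3\times3$ matrices $\nabla_x\nabla_xf$, $\nabla_x\nabla_yf$ and $\nabla_y\nabla_yf$ are symmetric and trace-free.
\item[(b)] The functions $u_k$ are $\bH$-pluriharmonic, and there are $\bR^3$-valued functions $v_0,\dots,v_3$ with $\nabla_yu_k=v_k$ and $\nabla_xu_k=v_{k+1}$ for $k=0,1,2$.
\item[(c)] The components of $v_k$ are $\bH$-pluriharmonic. If $v_k$ takes values in a fixed one-dimensional subspace of $\bR^3$, then it is constant.
\end{itemize}
\end{lemma}
\begin{proof}
Write $(X_1,X_2):=(X,Y)$, $B_a:=B_{X_a}$ and $\xi_a:=\sum_bU_{ab}X_b$. For $v=q_1\xi_1+q_2\xi_2$ with quaternions $q_a$, we have $dx(v)=\im q_1$ and $dy(v)=\im q_2$.

(a) As $x$ and $y$ are $\bH$-pluriharmonic, only the second partial derivatives of $f$ contribute to $\Hess_{\bH}f$. This quaternionic Hermitian form is determined by its values at $(q_1,q_2)=(1,0)$, $(0,1)$ and $(1,J_j)$, $j=0,\dots,3$. They vanish if and only if $\Delta_xf$, $\Delta_yf$, $\nabla_x\cdot\nabla_yf$ and $\nabla_x\times\nabla_yf$ vanish.

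(b) From $B_aX_b=B_bX_a$ we get $d\Gamma_{ab}(v)=2g(B_av,X_b)$. Therefore
\begin{equation*}
\tfrac14\sum_{j=0}^3\bigl(d\Gamma(J_jv)\,U\,d\Gamma(J_jv)\bigr)_{ab}=g(B_av,B_bv).
\end{equation*}
Since $\nabla dU=U(2\,d\Gamma\,U\,d\Gamma-\nabla d\Gamma)U$ as quadratic forms, \eqref{eq:bochner} gives $\Hess_{\bH}U=0$. Next, $d\Gamma_{ab}(J_iX_c)=2g(J_iB_aX_c,X_b)$ is symmetric in $a,b$ and in $a,c$. Hence $dU_{ab}(J_i\xi_c)$ is totally symmetric as well, which is the second claim.

(c) The conditions in (a) are preserved by partial derivatives. If $v_k$ takes values in a fixed line, then $\nabla_xv_k$ and $\nabla_yv_k$ are real symmetric trace-free matrices of rank at most one, and so vanish.
\end{proof}

Suppose that $W\in\mfg$ satisfies $[W,X]=\lambda X$ and $[W,Y]=\kappa Y+\nu X$, and write $\theta$ for $\theta(W)$. By \eqref{eq:moment}, $W$ descends to the affine vector field given by
\begin{equation}\label{eq:affine}
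Wx=(\lambda+\theta\Theta)x+\mathrm{const},\qquad Wy=(\kappa+\theta\Theta)y+\nu x+\mathrm{const}.
\end{equation}
This field preserves \eqref{eq:quotient}, which gives the first of the following equations. The second follows by differentiation:
\begin{equation}\label{eq:uv}
\begin{split}
Wu_k&=-\bigl(k\lambda+(2-k)\kappa\bigr)u_k-k\nu\,u_{k-1},\\
Wv_k&=\bigl(\theta\Theta-k\lambda-(3-k)\kappa\bigr)v_k-k\nu\,v_{k-1}.
\end{split}
\end{equation}

\section{Exclusion of holonomy $\Sp(2)$}\label{sec:noSp2}
We keep the assumption and notation of Section \ref{sec:hk}. If $\mfg$ is solvable, then a minimal ideal of $\mfg$ contained in $\mfk$ is Abelian and, by Lie's theorem, of dimension one or two. We treat these two cases first.

\subsection{One-dimensional ideals}\label{subsec:one}
Let $\mfg$ be solvable and let $X\in\mfk$ span an ideal, with $[W,X]=\lambda(W)X$. Then $\mfg$ acts on $x=\mu^X$ through a subalgebra $\bar\mfg$ of $(\bR\,\mathrm{id}\oplus\bR\Theta)\ltimes\bR^3$. By Proposition \ref{pro:weight} (c), we may assume that $\bar\mfg$ is transitive on the image of $x$. So invariant functions of $x$ are constant. The function $V:=|X|^{-2}$ has weight $-2\lambda$. If $(X,Y)$ is a toric pair and $Y^\perp$ is the part of $Y$ orthogonal to $X$, then
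\begin{equation}\label{eq:V}
V=u_2-\frac{u_1^2}{u_0},\qquad Y^\perp=Y+\frac{u_1}{u_0}X,\qquad u_0=|Y^\perp|^{-2}.
\end{equation}
In the first lemma, the pair need not span an ideal.

\begin{lemma}\label{le:u0}
For every toric pair $(X,Y)$, the function $u_0$ is non-constant.
\end{lemma}
\begin{proof}
Otherwise, we scale $Y$ so that $u_0=1$. Then $v_0=v_1=0$, so $u_1$ and $v_2=\nabla_xu_1$ depend only on $x$. If $u_1$ were constant, $Y+u_1X\in\mfk$ would have constant length. So we may assume $v_2\neq0$. With $\eta:=dy+u_1dx$, the metric \eqref{eq:quotient} is $V\,dx\cdot dx+\eta\cdot\eta$, and
\begin{equation*}
dV=v_2\cdot\eta+P\cdot dx,\qquad P:=v_3-3u_1v_2.
\end{equation*}
Hence $P_i=V\,g(dV,dx_i)$ and $|v_2|^2=|dV|^2-|P|^2/V$. These formulas do not involve $Y$. They show that $WP=(\theta\Theta-3\lambda)P$ for all $W\in\mfg$ and that $|v_2|^2$ has weight $-4\lambda$.

Fix a fibre of $x$. The elements $W\in\mfg$ tangent to it span a hyperplane in each of its tangent spaces. Since $|v_2|$ is a non-zero constant on the fibre, they satisfy $\lambda(W)=0$, and so they annihilate $V$ and $|P|^2$. As $\nabla_yV=v_2$, it follows that $|P|^2$ is constant in the $y$-directions orthogonal to $v_2$. Now $P$ is affine in $y$ with linear part $\nabla_x\nabla_xu_1$. This symmetric trace-free matrix thus vanishes on $v_2^\perp$, so it is zero.

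Consequently, $v_2$ is constant, $\lambda=0$ and $P$ is a function of $x$, with
\begin{equation*}
\operatorname{div}P=\Delta_xu_2-3|v_2|^2=-3|v_2|^2\neq0.
\end{equation*}
If $\theta=0$, then $\bar\mfg=\bR^3$. If $\theta\neq0$, the translations in $\bar\mfg$ form a $\Theta$-invariant space of dimension at least two. In both cases $\bar\mfg$ contains $\partial_{x_2}$ and $\partial_{x_3}$, and these annihilate $P$. Moreover, $P_1$ is invariant, hence constant. So $\operatorname{div}P=0$, a contradiction.
\end{proof}

\begin{lemma}\label{le:pair}
There is a toric pair $(X,Y)$ which spans an ideal of $\mfg$.
\end{lemma}
\begin{proof}
The kernel of $\mfg\to\bar\mfg$ is $\{Y\in\mfk\mid[X,Y]=0,\ \Omega(X,Y)=0\}$ and has dimension at least two. So it contains an ideal $\mfa\ni X$ of $\mfg$ such that $\mfa/\bR X$ is a minimal ideal of $\mfg/\bR X$. We have to exclude $\dim\mfa=3$.

In that case, let $X,Y,Y'$ be a basis of $\mfa$, with $[Y,Y']=\varepsilon X$. By \eqref{eq:Omega}, $m:=\Omega(Y,Y')$ satisfies
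\begin{equation*}
m=-\varepsilon x+\mathrm{const},\qquad Wm=\bigl(\tr(\ad_W|_{\mfa/\bR X})+\theta\Theta\bigr)m.
\end{equation*}
If $\varepsilon\neq0$, then $\bar\mfg$ has a fixed point and so dimension at most two, which is impossible. Thus $m$ is constant. It is non-zero, as $Y^\perp$ and $Y'^\perp$ are $\bR$-independent vectors in the quaternionic line $(\bH X)^\perp$. Hence the trace vanishes and $\theta\Theta m=0$. So $\mfg$ preserves the complex structure $J:=\sum_im_iJ_i/|m|$. It acts on $\mfa/\bR X$ through an irreducible solvable subalgebra of $\mf{sl}(2,\bR)$, and we choose $Y,Y'$ so that this subalgebra is $\mf{so}(2)$.

Now $Y'^\perp=(\sigma_1+\sigma_2J)Y^\perp$ for real functions $\sigma_1$ and $\sigma_2=|m|u_0$. With $\sigma:=\sigma_1+i\sigma_2$, we get
\begin{equation*}
(Y'-iY)^{1,0}\equiv\frac{\sigma-i}{\sigma+i}\,(Y'+iY)^{1,0}\mod X^{1,0}.
\end{equation*}
These vector fields are holomorphic. Modulo $X$, the elements $Y'\pm iY$ are eigenvectors of all $\ad_W$ with imaginary eigenvalues. So $\frac{\sigma-i}{\sigma+i}$ is holomorphic with invariant modulus. By Proposition \ref{pro:weight} (b) it is constant, and so is $u_0$, contrary to Lemma \ref{le:u0}.
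\end{proof}

From now on, let $(X,Y)$ be any toric pair for which $\bR X$ and $\mfa:=\spa{X,Y}$ are ideals. Then \eqref{eq:affine} and \eqref{eq:uv} hold for all $W$, with $\lambda,\kappa,\nu\in\mfg^*$. The five-dimensional Lie algebra $\mfg/\mfa$ acts faithfully on $\bR^6$. As $u_0$ has weight $-2\kappa$, Lemma \ref{le:u0} and Proposition \ref{pro:weight} (b) give $\kappa\neq0$.

\begin{lemma}\label{le:const}
The functions $v_0,v_1,v_2$ are not all constant. Moreover, $\theta\neq0$.
\end{lemma}
\begin{proof}
If $v_0$ is constant, then $(\theta\Theta-3\kappa)v_0=0$, and so $v_0=0$. If $v_1$ is constant too, then $u_0$ is an affine function of $x$, and $v_1\neq0$ by Lemma \ref{le:u0}. In this situation, \eqref{eq:uv} gives
\begin{equation}\label{eq:v2}
\lambda=-2\kappa,\qquad\theta\Theta v_1=0,\qquad Wv_2=(\theta\Theta+3\kappa)v_2-2\nu v_1.
\end{equation}
Suppose that $v_2$ is also constant. Then $v_2\in\bR v_1$ by \eqref{eq:v2}. Replacing $Y$ by $Y+cX$ changes $v_2$ to $v_2-2cv_1$, so we may assume $v_2=0$, and then $\nu=0$. Now $u_2$ is a positive function of $x$ of weight $4\kappa$. Hence it is a positive multiple of $u_0^{-2}$, which is not harmonic. This contradiction proves the first claim.

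Suppose that $\theta=0$. The components of $v_0$ then have the same weight. So $v_0$ is constant by Proposition \ref{pro:weight} (b) and Lemma \ref{le:toric} (c), and thus zero. The same argument now shows that $v_1$ is constant. So \eqref{eq:v2} holds, and $v_2$ depends only on $x$ because $\nabla_yv_2=\nabla_xv_1=0$. For a constant vector $e\perp v_1$, the function $e\cdot v_2$ has weight $3\kappa$ and is therefore a constant multiple of $u_0^{-3/2}$. Being harmonic, it vanishes. By Lemma \ref{le:toric} (c), $v_2$ is constant, contrary to the first claim.
\end{proof}

Let $\mf t\subseteq\bR^6$ be the ideal of translations in $\mfg/\mfa$. We use the coordinates $x_1,y_1$ and the $J_1$-holomorphic coordinates $z:=x_2+ix_3$, $w:=y_2+iy_3$.

\begin{lemma}\label{le:translation}
The space $\mf t$ contains $\partial_{y_1}$.
\end{lemma}
\begin{proof}
On $\bR^6=\bR^2\otimes\bR^3$, the linear part of $W$ is $L_W\otimes1+\theta(W)\,1\otimes\Theta$ with $L_W=\left(\begin{smallmatrix}\lambda&0\\\nu&\kappa\end{smallmatrix}\right)$, and it preserves $\mf t$. If $\theta(W)\neq0$, then $1\otimes\Theta$ is a polynomial in this linear part, because $L_W$ has real eigenvalues. So $\mf t=\mf t'\oplus\mf t''$, where $\mf t'$ is a subspace of the $(x_1,y_1)$-plane and $\mf t''$ is a complex subspace of the $(z,w)$-space. Both are invariant under all $L_W$.

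Suppose that $\mf t''\neq0$. Then $\mf t''$ contains a common complex eigenline of the $L_W$. If this line is not spanned by a real vector, all $L_W$ are scalar. The $u_k$ then have the same weight and are proportional. After changing $Y$, we have $u_1=0$, and so $\nabla_xu_0=0=\nabla_yu_2$. Thus $u_0$ is constant, contrary to Lemma \ref{le:u0}.

If the line is spanned by a real vector $(a,b)$, then $bX-aY$ spans an ideal. Take this element as the new $X$ and complete it to a basis of $\mfa$. The line becomes the $w$-axis, so the $u_k$ do not depend on $y_2,y_3$. Then $v_0,v_1,v_2$ take values in $\bR(1,0,0)$, contrary to Lemmas \ref{le:toric} (c) and \ref{le:const}.

Hence $\mf t=\mf t'$. The common kernel of $\lambda,\kappa,\theta$ in $\mfg/\mfa$ has dimension at least two, and $\mf t$ is the kernel of $\nu$ on it. So either $\dim\mf t=2$, or $\mf t$ is a line preserved by a non-zero nilpotent $L_W$. In both cases $\partial_{y_1}\in\mf t$.
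\end{proof}

\begin{proposition}\label{pro:one}
If $\mfg$ is solvable, then $\mfk$ contains no one-dimensional ideal of $\mfg$.
\end{proposition}
\begin{proof}
Otherwise, we are in the situation above. By Lemma \ref{le:translation}, the first components of $v_0,v_1,v_2$ vanish. So $u_0$ and $u_1$ depend only on $(z,w)$. By Lemma \ref{le:toric} (a), they are pluriharmonic in the usual sense. Set $s_k:=(v_k)_2-i(v_k)_3$. Then $s_0,s_1,s_2$ are holomorphic functions of $(z,w)$, and
\begin{equation}\label{eq:s}
Ws_k=-\bigl(k\lambda+(3-k)\kappa+i\theta\bigr)s_k-k\nu\,s_{k-1}.
\end{equation}
Write $u_0=\re\tau$ with $\tau$ holomorphic and non-constant. We have
\begin{equation*}
d\tau=s_1dz+s_0dw,\qquad W\tau=-2\kappa(W)\tau+ic(W),\qquad Wz=(\lambda+i\theta)(W)\,z+\mathrm{const}
\end{equation*}
for some $c\in\mfg^*$.

\emph{Step 1: Some $W_1\in[\mfg,\mfg]$ satisfies $W_1\tau=i$.} Otherwise, $\mfg$ acts on $\tau$ through an Abelian subalgebra of the non-Abelian two-dimensional Lie algebra, hence by multiples of a single field. Then $\re\tau$, or $\arg(\tau-\tau_0)$ for some constant $\tau_0$, is invariant. This contradicts Proposition \ref{pro:weight} (b).

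\emph{Step 2: $[\mfg,\mfg]$ annihilates $z$.} It acts on $z$ by a real space of translations which is invariant under all $(\lambda+i\theta)(W)$. As $\theta\neq0$, this space is $0$ or $\bC$. Suppose it is $\bC$. If $s_0=0$, then $u_0$ is a function of $z$ annihilated by $[\mfg,\mfg]$, hence constant, which is false. If $s_0\neq0$, then $(z,\tau)$ are holomorphic coordinates on the $(z,w)$-space. In these, $[\mfg,\mfg]$ acts by a space of translations in $\bC\times i\bR$ which projects onto both factors. This space spans $\bC^2$ over $\bC$ and annihilates $s_0$. So $s_0$ is a non-zero constant, although its weight $-3\kappa-i\theta$ is non-zero.

\emph{Step 3: If a non-zero holomorphic function $f(z,w)$ has weight $-\chi-i\theta$ with $\chi$ real, then $\chi=\lambda$.} By Step 2, $\mfg$ acts on $z$ by commuting affine fields, not all of which are translations. After adding a constant to $z$, we have $Wz=(\lambda+i\theta)(W)z$. By transitivity, $\lambda$ and $\theta$ are linearly independent. Since $W_1z=0$ and $W_1\tau=i$, we have $s_0\neq0$, and $(z,\tau)$ are coordinates. As $W_1f=0$, the function $f$ depends only on $z$. Therefore
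\begin{equation*}
\frac{zf'(z)}{f(z)}\,(\lambda+i\theta)=-\chi-i\theta.
\end{equation*}
The imaginary part gives $zf'/f=-1$, and the real part then gives $\chi=\lambda$.

\emph{Step 4: Conclusion.} Applying Step 3 to $s_0$ yields $\lambda=3\kappa$. By \eqref{eq:s}, the function $s_2-s_1^2/s_0$ has weight $-7\kappa-i\theta$, so it vanishes.

Next, $(v_3)_1=\partial_{x_1}u_2$ depends only on $x$, as its $y$-gradient is $\partial_{x_1}v_2=0$. It has weight $-3\lambda$, so it is a constant multiple of $|z|^{-3}$. Being harmonic, it is zero. Hence $u_2$ is a pluriharmonic function of $(z,w)$ too, and $s_3$ is holomorphic. Now $s_3-s_1^3/s_0^2$ has weight $-9\kappa-i\theta$, so it vanishes as well. We obtain
\begin{equation*}
2\,\partial u_k=s_{k+1}dz+s_kdw=(s_1/s_0)^k\,d\tau,\qquad k=0,1,2.
\end{equation*}
So all $u_k$, and hence $V$, are functions of $\tau$ alone. By Step 1 and $\kappa\neq0$, the action of $\mfg$ on $\tau$ is transitive. Both $V$ and $u_0^3$ have weight $-6\kappa$, so $V=Cu_0^3$ for a constant $C>0$. This gives $\Delta_yV=6Cu_0|v_0|^2>0$. But the $u_k$ are harmonic in $y$, so \eqref{eq:V} gives
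\begin{equation*}
\Delta_yV=-2u_0\,|\nabla_y(u_1/u_0)|^2\leq0,
\end{equation*}
a contradiction.
\end{proof}

\subsection{Two-dimensional minimal ideals}
We can now finish the solvable case.

\begin{proposition}\label{pro:two}
The Lie algebra $\mfg$ is not solvable.
\end{proposition}
\begin{proof}
Suppose it is. By Proposition \ref{pro:one}, there is a two-dimensional minimal ideal $\mfa\subseteq\mfk$. It has a basis $X_1,X_2$ such that $Z:=X_1+iX_2$ satisfies $[W,Z]=\lambda(W)Z$, where $\lambda$ is now complex-valued and $\im\lambda\neq0$. Let $\mf c:=\ker\lambda\cap\ker\theta$ be the centralizer of $\mfa$ in $\mfk$. The vector $m:=\Omega(X_1,X_2)$ is constant.

\emph{Case 1: $m\neq0$.} By \eqref{eq:Omega}, $(2\re\lambda+\theta\Theta)m=0$. So $\re\lambda=0$ and $\dim\mf c\geq5$, and we may assume $m\in\bR(1,0,0)$. By \eqref{eq:Omega} and \eqref{eq:orth},
\begin{equation*}
\mf b:=\{Y\in\mf c\mid\Omega(Y,\mfa)=0\}
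\end{equation*}
is an ideal of $\mfg$ containing $[\mf c,\mf c]$, and $\mfa\cap\mf b=0$. It is non-zero by Lemma \ref{le:abelian} and has dimension at most two by Lemma \ref{le:indep} (c). So it is another two-dimensional minimal ideal.

Where $X_1,X_2$ are $\bH$-independent, the orthogonal complement of $J_2\mfa_p+J_3\mfa_p$ is $\mfa_p\oplus J_1\mfa_p$. Hence $\mfa_p\oplus\mf b_p=\mfa_p\oplus J_1\mfa_p$. The form $\Omega_1$ is non-degenerate on this space, and so also on $\mf b$. As for $\mfa$, a common eigenvector $Z'\in\mf b\otimes\bC$ of the $\ad_W$ therefore has imaginary eigenvalues. With respect to $J_1$, we may write
\begin{equation*}
(Z')^{1,0}=f_1Z^{1,0}+f_2(\bar Z)^{1,0}.
\end{equation*}
The functions $f_1,f_2$ are holomorphic with imaginary weights, hence constant. So $Z'-f_1Z-f_2\bar Z$ contradicts Lemma \ref{le:indep} (b).

In the remaining cases, $(X_1,X_2)$ is a toric pair. We express Lemma \ref{le:toric} (a), (b) and \eqref{eq:uv} in the complex basis $(X,Y):=(Z,\bar Z)$. Then $x\in\bC^3$, $y=\bar x$, $\kappa=\bar\lambda$, $\nu=0$, $u_0=\bar u_2$ and $u_1>0$. The operators $\nabla_x,\nabla_y$ are Wirtinger derivatives, and the dot product is complex bilinear. The space of translations is $\mf t=\mf c/\mfa\subseteq\bC^3$. Its real dimension is $5-\dim\mf l$, where $\mf l\subseteq\bC\oplus\bR$ is the image of $(\lambda,\theta)$.

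\emph{Case 2: $m=0$ and $\re\lambda=0$.} Here $u_1$ is invariant, hence constant. So $\nabla_yu_2=\nabla_xu_1=0$, that is, $u_2$ is holomorphic in $x$. It is annihilated by $\mf t$ and $\dim_{\bR}\mf t\geq3$, so it is a function of $e\cdot x$ for some $0\neq e\in\bC^3$.

If $e\cdot e=0$, then $e\cdot x$ is holomorphic for one of the complex structures of $M$. So is $u_2$, and it is constant because $|u_2|$ is invariant. If $e\cdot e\neq0$, then $\Delta_xu_2=0$ shows that $v_3$ is a constant multiple of $e$. Taking the dot product of $(\theta\Theta-3\lambda)v_3=0$ with $v_3$ gives $v_3=0$. In both cases $U$ is constant. So $X_1$ has constant length, contrary to \eqref{eq:bochner}.

\emph{Case 3: $m=0$ and $\re\lambda\neq0$.} The eigenvalues of $\ad_W$ have real part $\re\lambda(W)$ on $\mfa$ and $-\re\lambda(W)$ on $\mf t$. So the equivariant bracket $\Lambda^2\mf t\to\mfa$ vanishes, and $\mf c$ is Abelian. By Lemma \ref{le:abelian}, $\dim_{\bR}\mf t=2$ and $\mf l=\bC\oplus\bR$. Thus $\mf t=\bC e$ for an eigenvector $e$ of $\Theta$.

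The Abelian Lie algebra $\mfg/\mf c\cong\mf l$ has a fixed point in $\bC^3/\mf t$, which we take as the origin. Two of the functions $x_1$, $x_2\pm ix_3$ are coordinates $\xi,\xi'$ on this quotient, with the corresponding two of the weights $\lambda$, $\lambda\pm i\theta$. So $\mf l$ is spanned by the simultaneous dilation and the separate rotations of $\xi$ and $\xi'$.

If $e=(1,0,0)$, then $\xi,\xi'$ are $x_2\pm ix_3$, which are holomorphic for $\pm J_1$. Then $\log|\xi|-\log|\xi'|$ is invariant and $\bH$-pluriharmonic but not constant, a contradiction.

If $e=(0,1,\pm i)$, consider the matrix $\nabla_x\nabla_yu_1$. It is Hermitian and symmetric, hence real. It annihilates $e$ and $\bar e$ and is trace-free, so it vanishes. Thus $u_1$ is a pluriharmonic function of $(\xi,\xi')$ in the usual sense. Having weight $-2\re\lambda$, it is invariant under both rotations, and so it is affine in $\log|\xi|$ and $\log|\xi'|$. But it is also positive and homogeneous of degree $-2$, a contradiction.
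\end{proof}

\subsection{Non-solvable Lie algebras}
Let $\mfg=\mfs\ltimes\mfr$ be a Levi decomposition. By Proposition \ref{pro:two}, $\mfs$ has dimension three or six. Both $\mfs$ and $[\mfs,\mfr]$ lie in $\mfk$.

\begin{lemma}\label{le:six}
The Levi factor is not six-dimensional.
\end{lemma}
\begin{proof}
If $\mfs=\mfs_1\oplus\mfs_2$ with simple summands, then $\Omega(\mfs_1,\mfs_2)=0$ by \eqref{eq:orth}, contrary to Lemma \ref{le:indep} (c).

So let $\mfs=\mf{sl}(2,\bC)$, with multiplication by $i$ denoted by $j$. Fix $p$ and let $P$ be the plane $\mfs_p^\perp$. For each complex structure $J$, the cocycle $\Omega_J:=g_p(J\cdot,\cdot)$ on $\mfs$ is exact by Whitehead's lemma. Hence $\Omega_J(j\cdot,j\cdot)=-\Omega_J$. Moreover, its kernel is the centralizer of an element of $\mfs$, so it is non-zero and $j$-invariant.

This kernel equals $\mfs_p\cap JP$. Since it is non-zero, $\Omega_J$ vanishes on the plane $P$, and so the kernel is $JP$. Thus $\mfs_p=J_1P\oplus J_2P\oplus J_3P$, and $jJ_av=J_aj_av$ for $v\in P$ and certain $j_a\in\mathrm{End}(P)$. Taking $J=(J_1+J_2)/\sqrt2$ shows that $j_1=j_2$. But then
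\begin{equation*}
|j_1v|^2=\Omega_3(jJ_1v,jJ_2v)=-\Omega_3(J_1v,J_2v)=-|v|^2
\end{equation*}
for all $v\in P$, which is absurd.
\end{proof}

\begin{lemma}\label{le:three}
The Levi factor is not three-dimensional.
\end{lemma}
\begin{proof}
We go through the possible dimensions of the irreducible summands of the $\mfs$-module $\mfr\otimes\bC$. Set $\mfa:=[\mfs,\mfr]$.

\emph{Type $(1,1,1,1)$.} By \eqref{eq:orth}, $\Omega(\mfs,\mfr\cap\mfk)=0$. As $\dim(\mfr\cap\mfk)\geq3$, this contradicts Lemma \ref{le:indep} (c).

\emph{Type $(3,1)$.} Here $\Lambda^2\mfa\cong\mfa$. So $[\mfa,\mfa]$ is $0$ or $\mfa$, and it is $0$ because $\mfr$ is solvable. The constant forms $\Omega_i|_{\mfa}$ are $\mfs$-invariant by \eqref{eq:Omega}, hence zero. This again contradicts Lemma \ref{le:indep} (c).

\emph{Type $(2,1,1)$.} Now $\mfs=\mf{sl}(\mfa)$ and $\mfr=\mfa\oplus\mf m$, where $\mf m$ is two-dimensional, commutes with $\mfs$ and acts on $\mfa$ by scalars. Suppose that $[\mfa,\mfa]=\bR W\neq0$. Then $W\in\mf m$ acts nilpotently, and so trivially, on $\mfa$. It is thus central in the six-dimensional perfect Lie algebra $\mfs+\mfa+\bR W$. This contradicts \eqref{eq:orth} and Lemma \ref{le:indep} (c).

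So $\mfa$ is Abelian. Take $0\neq W\in\mf m\cap\mfk$. If $[W,\mfa]=0$, then $\Omega(W,\mfs+\mfa+\bR W)=0$, which is impossible for the same reason. Hence $\mfs\oplus\bR W$ acts as $\mf{gl}(\mfa)$. By \eqref{eq:Omega}, any basis of $\mfa$ is then a toric pair. Take the unique zero of $W$ in $\bR^6$ as the origin, so that $\mf{gl}(\mfa)$ acts linearly. It contains the fields $x\cdot\nabla_x$ and $x\cdot\nabla_y$. Applying them to $u_0$ and $u_1$, respectively, \eqref{eq:uv} gives $x\cdot v_1=0$ and $x\cdot v_1=-u_0$. But $u_0>0$.

\emph{Types $(2,2)$ and $(4)$.} In these cases $\mfg$ is perfect, so $\theta=0$. The radical is Abelian, since all summands of $\Lambda^2\mfr\otimes\bC$ have odd dimension. The Pfaffian of $\sum_ia_i\Omega_i|_{\mfr\otimes\bC}$ is a quadratic form in $a\in\bC^3$, so it vanishes at some non-zero null vector. After rotating the triple, $\Omega_{\bC}:=\Omega_2+i\Omega_3$ therefore has a non-zero kernel $K$ on $\mfr\otimes\bC$, and $K$ is a submodule. With respect to $J_1$, set
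\begin{equation*}
E(p):=\{Z\in\mfr\otimes\bC\mid Z_p^{1,0}=0\}\subseteq K.
\end{equation*}
Then $E(p)\cap\overline{E(p)}=0$. Also $E(p)\neq0$, because $\Omega_{\bC}$ is non-degenerate on $T_p^{1,0}M$. By Lemma \ref{le:indep} (b), $E(p)$ is not constant on any open set.

Let $\mu:M\to K^*$ be the holomorphic map with $d\langle\mu,Z\rangle=Z\hook\Omega_{\bC}$. It is $\mfr$-invariant. By Whitehead's lemma, it is $\mfs$-equivariant after adding a constant. Since $\mfg_p+J_1\mfg_p=T_pM$, the image of $d\mu_p$ is $(\mfs\otimes\bC)\cdot\mu(p)$, and $E(p)$ is the annihilator of this image.

If $\dim K=2$, the image is $0$ or $K^*$. This forces $E(p)=K$ for all $p$, a contradiction. So $K=\mfr\otimes\bC$. Its image in $T_p^{1,0}M$ is isotropic, so $\dim E(p)\geq2$, and hence $\dim E(p)=2$. Thus $\mu(p)$ has a two-dimensional $\mathrm{SL}(2,\bC)$-orbit.

In type $(2,2)$, write $K^*=\bC^2\otimes\bC^2$ with trivial action on the second factor. Then $\mu(p)=v\otimes e$ is decomposable and $d\mu_p$ has image $\bC^2\otimes e$. So the line $\bC e$, and with it $E(p)$, is locally constant, a contradiction.

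In type $(4)$, we have $\mfs=\mf{sl}(2,\bR)$ and $\mfr=S^3\bR^2$. Identify $K^*$ with $K$ by the invariant symplectic form $\sigma$. Then $\mu(p)=v^3$ for some $0\neq v\in\bC^2$, and $E(p)=v^2\cdot\bC^2$. The form $\Omega_1|_{\mfr}$ is a real multiple of $\sigma$, and $i\Omega_1(Z,\bar Z)$ is definite on vectors of type $(0,1)$. So $i\sigma(Z,\bar Z)$ is definite on $E(p)$. This is incompatible with $\sigma(v^2\bar v,\bar v^2v)=-\tfrac13\sigma(v^3,\bar v^3)$.
\end{proof}

Proposition \ref{pro:two} and Lemmas \ref{le:six} and \ref{le:three} show that the assumption of Section \ref{sec:hk} is never satisfied. We have proved:

\begin{thm}\label{th:noSp2}
Let $G$ be a simply-connected seven-dimensional Lie group and let $g=g_t+dt^2$ be a $G$-invariant metric on $G\times I$ which is K\"ahler for a $G$-invariant complex structure. Then $\Hol(g)\neq\Sp(2)$.
\end{thm}

\section{The holonomy of the left-invariant Hitchin flow}\label{sec:hol}
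\subsection{Arbitrary Lie algebras}
We return to the notation of Section \ref{sec:flow}.

\begin{thm}\label{th:main}
Let $\varphi$ be a cocalibrated $\G_2$-structure on an arbitrary seven-dimensional Lie algebra $\mfg$, let $\mf p$ and $\mf q$ be as in Definition \ref{def:pq}, and let $(G\times I,g)$ be obtained by the Hitchin flow with initial value $\varphi$. If $\varphi$ is Euclidean, then $g$ is flat. Otherwise, $\dim\mf p\in\{0,1,2,4\}$ and
\begin{equation*}
\Hol(g)=\begin{cases}
\SU(2),&\text{if }\dim\mf p=4,\\
\SU(3),&\text{if }\dim\mf p=2,\\
\G_2,&\text{if }\dim\mf p=1,\\
\SU(4),&\text{if }\mf p=0\text{ and }\mf q\neq0,\\
\Spin(7),&\text{if }\mf p=0\text{ and }\mf q=0.
\end{cases}
\end{equation*}
In particular, $\Hol(g)$ is never equal to $\Sp(2)$.
\end{thm}
\begin{proof}
Suppose that $\Hol(g)=\Sp(2)$. Then $G$ acts on the parallel two-forms $\spa{\Omega_1,\Omega_2,\Omega_3}$ through a connected subgroup of $\SO(3)$. By Theorem \ref{th:noSp2}, this subgroup fixes no non-zero vector, so it is $\SO(3)$. The parallel four-forms are spanned by the $\Omega_i\wedge\Omega_j$ \cite[Lemma 4.7]{F2}. So the $G$-invariant form $\Phi$ is a multiple of $\sum_i\Omega_i^2$, and $\mf{sp}(2)\oplus\mf{sp}(1)\subseteq\mf{spin}(7)$. This is impossible, as the centralizer of $\mf{sp}(2)\cong\mf{so}(5)$ in $\mf{so}(7)$ is one-dimensional.

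By Proposition \ref{pro:flat}, we may assume that $g$ is not flat. Then $\Hol(g)$ is the holonomy group of an irreducible Ricci-flat metric of dimension $n=8-\dim\mf p$. It is not $\SO(n)$, because $\mf{spin}(7)$ contains no non-zero decomposable two-form. Berger's list leaves $\SU(2)$, $\SU(3)$ and $\G_2$ for $n=4,6,7$, and $\SU(4)$ or $\Spin(7)$ for $n=8$.

If $\mf q\neq0$, then $\Hol(g)\subseteq\SU(4)$ by Proposition \ref{pro:induced}. Conversely, let $\Hol(g)=\SU(4)$. This group fixes exactly one line in the seven-dimensional $\Spin(7)$-submodule $\Lambda^2_7$ of the two-forms. So $\Lambda^2_7$ has a parallel section $\Omega$ with the norm of a K\"ahler form. It is unique up to sign and hence $G$-invariant. As $\Spin(7)$ is transitive on the spheres in $\Lambda^2_7$, there is a unique $\Psi$ such that $(\Omega,\Psi)$ is an $\SU(4)$-structure with $\Phi=\frac12\Omega^2-\re\Psi$. This structure is parallel and $G$-invariant, so it comes from a solution of the hypo flow on $\mfg$. Comparing the $dt$-components gives $\varphi=\omega\wedge\alpha-\im\psi$ at $t=0$. Hence $\mf q\neq0$.
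\end{proof}

\begin{corollary}\label{co:hypo}
Let $g$ be obtained by the hypo flow from a hypo structure $(\alpha,\omega,\psi)$ on a seven-dimensional Lie algebra.
\begin{itemize}
\item[(a)] Either $g$ is flat, or $\mf p\subseteq\ker(\alpha)$ and $\Hol(g)=\SU(4-\frac12\dim\mf p)$.
\item[(b)] If the structure is of class $2V_1\oplus V_8$ in the sense of \cite{F2}, that is, $d\psi\in i\bR\,\alpha\wedge\psi$, and if $(d\alpha)^3\neq0$, then $\Hol(g)=\SU(4)$.
\end{itemize}
\end{corollary}
\begin{proof}
If $g$ is not flat, then $\mf p$ is the flat factor of a K\"ahler metric with complex structure $J$. So it is $J$-invariant, and hence orthogonal to both $N$ and $JN=\pm\alpha^\sharp$. Theorem \ref{th:main} now gives (a). Under the hypotheses of (b), $\Hol(g)$ is $\Sp(2)$ or $\SU(4)$ by \cite[Theorem 4.6]{F2}.
\end{proof}

For the first of the two classes in \cite[Theorem 5.2]{F2}, the holonomy depends only on the Lie algebra. The case $k=3$ and the reducibility for $k<3$ are already in \cite{F2}.

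\begin{corollary}
Let $\varphi$ be a cocalibrated $\G_2$-structure on a Lie algebra with one-dimensional commutator, whose bracket has rank $2k$ as a two-form. Then $\Hol(g)=\SU(k+1)$.
\end{corollary}
\begin{proof}
By the proof of \cite[Theorem 5.2]{F2}, $\varphi$ is induced by a hypo structure with $\alpha^\sharp\in[\mfg,\mfg]$, $d\psi=0$ and $d\alpha$ a $(1,1)$-form on $\ker(\alpha)$. By \cite[Corollary 4.3 (b)]{F2},
\begin{equation*}
g=(\omega-x\,d\alpha)(J\cdot,\cdot)+(x')^2\alpha\otimes\alpha+dt^2,\qquad x'=p(x)^{-1/2},\quad x(0)=0,
\end{equation*}
where $p(x):=(\omega-x\,d\alpha)^3/\omega^3$ is a polynomial of degree $k\geq1$. The plane $\spa{N,\alpha^\sharp}$ has curvature $-x'''/x'$, and $x''=\frac12(1/p)'(x)$ is not constant. So $g$ is not flat. Hence $\mf p$ lies in $\ker(\alpha)\cap\ker(A)=\ker(\alpha)\cap\ker(d\alpha)$. The elements of this space are central and orthogonal to $[\mfg,\mfg]$, and therefore $\nabla^0$-parallel. Thus $\dim\mf p=6-2k$.
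\end{proof}

\subsection{The Hitchin flow on almost Abelian Lie algebras}
Let $\mfg$ have an Abelian ideal $\mfu$ of codimension one and let $\varphi$ be cocalibrated. Take a unit vector $e_7\perp\mfu$ and set $f:=\ad(e_7)|_{\mfu}$. By \cite{F1} and the proof of \cite[Theorem 5.2]{F2}, $\varphi$ is induced by a hypo structure $(e^7,\omega_0,\psi_0)$ with $f\in\mf{sp}(\mfu,\omega_0)$. Let $J$ be the induced complex structure on $\mfu$, so that $g_0=\omega_0(J\cdot,\cdot)$ there. Write $f=S+T$ with $S$ symmetric and $T$ skew-symmetric. Then $S$ anti-commutes and $T$ commutes with $J$.

The next theorem extends \cite[Theorem 5.6]{F2} from diagonal solutions to all solutions. The metrics are of the semi-flat type familiar from \cite{GSVY}.

\begin{thm}\label{th:aa}
Set $E(x):=\cos(xf)+J\sin(xf)$ and $D(x):=\det E(x)$, and let $\tilde I$ be the largest interval around $0$ on which $D>0$. The maximal solution of the Hitchin flow with initial value $\varphi$ yields the metric
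\begin{equation}\label{eq:aa}
g=\omega_0\bigl(E(x)^{-1}JE(x)\,\cdot,\cdot\bigr)+D(x)\bigl(e^7\otimes e^7+dx^2\bigr)
\end{equation}
on $G\times\tilde I$. Its holonomy is $\SU(k+1)$, where
\begin{equation*}
k:=\dim_{\bC}\bigl(S\mfu+TS\mfu+T^2S\mfu\bigr)\in\{0,1,2,3\}.
\end{equation*}
\end{thm}
\begin{proof}
Let $\chi(x):=(e^{ixf})^*\psi_0$. The form $\psi_0$ is a product of one-forms $\beta$ with $\beta\circ J=i\beta$, and these satisfy $\beta\circ e^{ixf}=\beta\circ E(x)$. Hence $\chi=E^*\psi_0$ and $\chi\wedge\bar\chi=D\,\psi_0\wedge\bar\psi_0$. As $e^{ixf}$ preserves the complexification of $\omega_0$, we have $\chi\wedge\omega_0=0$. So $\omega_0$ is of type $(1,1)$ for $E^{-1}JE$. The associated symmetric form is non-degenerate on $\tilde I$ and hence stays positive definite. Therefore
\begin{equation*}
(\alpha,\omega,\psi):=\bigl(D^{1/2}e^7,\ \omega_0,\ D^{-1/2}\chi\bigr)
\end{equation*}
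is a family of $\SU(3)$-structures.

For forms $\beta$ on $\mfu$, we have $d\beta=e^7\wedge f.\beta$ with $f.\beta:=-\frac{d}{ds}\big|_{s=0}(e^{sf})^*\beta$. Moreover, $\frac{d\chi}{dx}=-if.\chi$. Defining $t$ by $dt=D^{1/2}dx$ and $t(0)=0$, we get
\begin{equation*}
\tfrac{d}{dt}(\alpha\wedge\psi)=-iD^{-1/2}e^7\wedge f.\chi=-i\,d\psi,\qquad\tfrac{d}{dt}\omega=0=-d\alpha.
\end{equation*}
So the family solves \eqref{eq:hypoflow}, and Proposition \ref{pro:induced} gives \eqref{eq:aa}. If $t$ stays bounded at an end of $\tilde I$, then $D=g(e_7,e_7)$ has lower limit zero there. Hence the solution is maximal.

If $S=0$, then $E=e^{xJf}$ commutes with $J$ and $D=e^{x\tr(Jf)}$, so \eqref{eq:aa} is flat. Let now $S\neq0$. The derivative of $E^{-1}JE$ at $x=0$ is $-JfJ-f=-2S$, so $A|_{\mfu}=JS$ at $t=0$. For $v,w\in\mfu$, the Koszul formula gives
\begin{equation}\label{eq:koszul}
\nabla^0_vw=g_0(Sv,w)e_7,\qquad\nabla^0_{e_7}w=Tw.
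\end{equation}
The orbits of $\exp(\mfu)$ are flat. Let $v$ be a unit vector with $Sv=cv$ and $c\neq0$. By the Gauss equation, the plane $\spa{v,Jv}$ has curvature $2c^2$ in $M$, so $g$ is not flat.

By Corollary \ref{co:hypo} (a), $\mf p\subseteq\mfu$. By \eqref{eq:koszul}, $\mf p$ is then the largest $T$-invariant subspace of $\ker(S)$. Its orthogonal complement in $\mfu$ is $\sum_{j\geq0}T^jS\mfu$. The terms with $j\leq2$ suffice, by the Cayley--Hamilton theorem for the complex-linear map $T$. So $\dim\mf p=6-2k$, and Corollary \ref{co:hypo} (a) gives the holonomy.
\end{proof}

\begin{example}
If $k<3$, then $\mfu$ has a non-zero $f$-invariant subspace, with $f$-invariant complement, on which $f$ is skew-symmetric. So if $f$ has no complex Jordan block of size one with eigenvalue in $i\bR$, then \emph{every} cocalibrated $\G_2$-structure on $\mfg$ yields holonomy $\SU(4)$.

This applies to the filiform Lie algebra given by a regular nilpotent $f\in\mf{sp}(6,\bR)$. There $E$ is a polynomial, so the coefficients of \eqref{eq:aa} are rational functions of $x$. This Lie algebra is not covered by \cite[Theorem 5.6]{F2}, where every nilpotent $f$ satisfies $f^2=0$.
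\end{example}

\begin{remark}
All six groups in Theorem \ref{th:main} occur. Theorem \ref{th:aa} with $T=0$ gives $\{1\}$, $\SU(2)$, $\SU(3)$ and $\SU(4)$. Metrics with holonomy $\G_2$ and $\Spin(7)$ on two-step nilpotent groups times an interval are constructed in \cite{GLPS}; in the $\G_2$ case one takes the product with a line.
\end{remark}

\end{document}
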